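\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{geometry}

\newcommand{\de}{\partial}
\newcommand{\db}{\overline{\partial}}
\newcommand{\im}{\sqrt{-1}}
\newcommand{\ddbar}{\im\de\db}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\PP}{\mathbb P}
\newcommand{\ofs}{\omega_{\mathrm{fs}}}
\newcommand{\diam}{\mathrm{diam}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title[Volume bounds and the conical K\"ahler-Ricci flow]{Volume Bounds and Metric Limits of the Conical K\"ahler-Ricci Flow on Hirzebruch Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Edwards' theorem that the Calabi symmetric conical K\"ahler-Ricci flow on a Hirzebruch surface contracts the cone divisor, collapses to the Riemann sphere, or shrinks to a point. Only the volume form is estimated by the maximum principle. H\"older's inequality converts its upper bound into a distance estimate which serves for all three cases.
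\end{abstract}

\maketitle

\section{Introduction}

In the program of Song-Tian \cite{SoTi}, a finite time singularity of the K\"ahler-Ricci flow should realize metrically the contraction determined by the limiting K\"ahler class. For Hirzebruch surfaces this behavior was predicted by Feldman-Ilmanen-Knopf \cite{FIK}, and proved under Calabi symmetry by Song-Weinkove \cite{SW1}. For the smooth flow, recent preprints of Li-Zhang \cite{LiZ} and Jian-Song \cite{JS} obtain Gromov-Hausdorff convergence without symmetry, in the non-collapsing case and in general respectively.

The conical K\"ahler-Ricci flow is the analogue for a manifold with a divisor. In higher dimensions its existence theory was developed by Chen-Wang \cite{CW}, Liu-Zhang \cite{LiuZ} and Shen \cite{Shen}, among others. Edwards \cite{Ed} found its limits on Hirzebruch surfaces with a cone angle along the exceptional curve, and discovered that the cone divisor itself may be contracted. Our aim is to give a simpler proof of his theorem.

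\begin{defn}
Let $D$ be a smooth curve in a compact K\"ahler surface $X$, and let $0<\alpha<1$. A K\"ahler metric on $X\setminus D$ is \emph{conical}, with \emph{cone angle} $2\pi\alpha$, if near each point of $D=\{z^1=0\}$ it is uniformly equivalent to
\[
\im\big(|z^1|^{2\alpha-2}dz^1\wedge d\ov z^1+dz^2\wedge d\ov z^2\big).
\]
It defines a distance on $X$ by completion, and a current on $X$ by integration. The \emph{conical K\"ahler-Ricci flow} from such a metric $\omega^*$ is the equation of currents
\begin{equation}\label{flow}
\frac{\de}{\de t}\omega(t)=-\Ric(\omega(t))+2\pi(1-\alpha)[D],\qquad \omega(0)=\omega^*.
\end{equation}
\end{defn}

The notation in the following statement is recalled in Section 2.

\begin{thm}[Edwards \cite{Ed}]\label{main}
Let $X$ be the Hirzebruch surface of degree $k\geq1$, and let $\omega_0\in2\pi(b[D_\infty]-a[D_0])$, $0<a<b$, be a Calabi invariant K\"ahler metric. Let $\sigma$ be a defining section of the exceptional curve $D_0$, let $\eta$ be an invariant Hermitian metric on $\mathcal O_X(D_0)$, and let $0<\alpha<1$. For all small $\delta>0$,
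\[
\omega^*=\omega_0+\delta\ddbar|\sigma|_\eta^{2\alpha}
\]
is an invariant conical metric with cone angle $2\pi\alpha$ along $D_0$. Let $\omega(t)$, $0\leq t<T$, be the maximal solution of \eqref{flow}, and put
\[
\alpha_*=\frac2k-\Big(1+\frac2k\Big)\frac ab,\qquad
\lambda=\frac{(k+2)a+(\alpha k-2)b}{1+\alpha}.
\]
The following hold as $t\to T^-$.
\begin{enumerate}[(i)]
\item If $\alpha<\alpha_*$, then $T=\frac{ak}{2-\alpha k}$, and $\omega(t)$ converges, as a current and in $C^\infty_{\mathrm{loc}}(X\setminus D_0)$, to a closed non-negative current $\omega_T$ which is a smooth K\"ahler metric on $X\setminus D_0$. The completion $(\ov X,d)$ of $(X\setminus D_0,\omega_T)$ is homeomorphic to $\PP^2/\mathbb Z_k$. The curve $D_0$ is contracted to a point, and $(X,\omega(t))\to(\ov X,d)$ in the Gromov-Hausdorff sense.
\item If $\alpha>\alpha_*$, then $T=\frac{b-a}{1+\alpha}$, the volume tends to zero, and $(X,\omega(t))\to(\PP^1,\lambda\ofs)$ in the Gromov-Hausdorff sense.
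\item If $\alpha=\alpha_*$, then $T=\frac{ak}{2-\alpha k}=\frac{b-a}{1+\alpha}$, and $(X,\omega(t))$ converges to a point in the Gromov-Hausdorff sense.
\end{enumerate}
\end{thm}

An invariant metric has a potential $v(\rho)$ of one variable. Its base and fiber components are $v'$ and $v''$, and its volume density is $v'v''$. Following \cite{SW1}, the proof in \cite{Ed} bounds the fiber component pointwise along smooth approximating flows. This takes a maximum principle for $v''$ in case (i) and another for $v'''/v''$ in case (ii). The volume bound and the smooth convergence in (i) are taken from \cite{Shen}, and for (iii) the reader is referred to \cite{LiuZ}, where Perelman's estimates are extended to twisted flows.

Our observation is that the pointwise bounds are unnecessary. The length of a radial segment is a multiple of $\int\sqrt{v''}\,d\rho$, and
\begin{equation}\label{split}
\sqrt{v''}=(v'v'')^{1/6}\Big(\frac{v''}{\sqrt{v'}}\Big)^{1/3}.
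\end{equation}
The first bracket is the volume density and the second is an exact derivative. So an upper bound for the volume form already makes a segment short whenever $v'$ changes little along it. This gives the distance estimates in all three cases. The smooth convergence in (i) comes from a local lower bound for the volume form. We prove both volume bounds directly on the conical flow. The only results on the flow that we quote are its existence and a standard interior regularity theorem.

\begin{remark}
Several ingredients are borrowed. The upper volume bound is due to Shen \cite{Shen}, and its consequence \eqref{slope} is \cite[Lemma 5.1]{Ed}, after \cite{SW1}. The use of a barrier at the cone divisor goes back to Jeffres \cite{Je}. The test function in Lemma \ref{smooth} is a version of those of Tsuji \cite{Ts} and Tian-Zhang \cite{TZ}, and the comparison with $D_\infty$ in Section 6 follows \cite{Ed}. Lengths are estimated by areas in \cite{SW2,SSW}, with the help of pointwise metric bounds. That volume forms control distances is the theme of \cite{Li,GPSS,GGZ}, the last of which includes radial examples. Lemma \ref{dist} is an elementary instance of this principle.
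\end{remark}

\begin{remark}
In the April 2017 version of \cite{Ed} the time in (iii) is printed as $\frac{2k}{2-\alpha k}$. The numerator should be $ak$, as the computation in Section 3 shows.
\end{remark}

Section 2 contains the distance estimate, which does not involve the flow. Section 3 states the two quoted results, and Section 4 proves the upper volume bound. Part (i) is proved in Section 5, and parts (ii) and (iii) together in Section 6.

\section{Calabi invariant metrics and their distances}

Let $p:X=\PP(\mathcal O\oplus\mathcal O(-k))\to\PP^1$ be the ruling, and let $D_0$, $D_\infty$ be the zero and infinity sections, of self-intersection $-k$ and $k$. The complement $X\setminus D_\infty$ is the total space of $\mathcal O(-k)$. We write $X^*=X\setminus D_0$. Contracting $D_0$ gives $\PP^2/\mathbb Z_k$, which is therefore the one-point compactification of $X^*$. \emph{Calabi invariant}, or \emph{invariant}, refers to the natural action of $U(2)$.

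Normalize the Fubini-Study metric by $\Ric(\ofs)=2\ofs$. Let $\rho$ be the logarithm of the squared norm on $\mathcal O(-k)$, so that $\ddbar\rho=kp^*\ofs$, with $\rho=-\infty$ on $D_0$ and $\rho=+\infty$ on $D_\infty$. Away from these curves an invariant K\"ahler metric has the form \cite{Ca}
\begin{equation}\label{ansatz}
\omega=\ddbar v(\rho)=kv'\,p^*\ofs+v''\zeta,\qquad \zeta=\im\de\rho\wedge\db\rho,
\end{equation}
with $v',v''>0$. Thus $\omega^2=2kv'v''\,p^*\ofs\wedge\zeta$. The Ricci form, and the Laplacian $\Delta=\mathrm{tr}_\omega\ddbar$ of a function $h(\rho)$, are
\begin{equation}\label{ric}
\Ric(\omega)=-\ddbar\Big(\log(v'v'')-\frac2k\rho\Big),\qquad
\Delta h=\frac{h'}{v'}+\frac{h''}{v''}.
\end{equation}
Let $v_0$ be the potential of $\omega_0$. By Calabi's criterion \cite{Ca}, $v_0-a\rho$ is a smooth function of $e^\rho\in[0,\infty)$ and $v_0-b\rho$ is a smooth function of $e^{-\rho}\in[0,\infty)$, each with positive derivative at $0$.

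We check the first assertion of Theorem \ref{main}. Put $\ell=\log|\sigma|^2_\eta$. On $X^*$ we have $\ddbar\ell=-\mathrm{curv}(\eta)$, and so
\[
\omega^*=\big(\omega_0-\delta\alpha|\sigma|_\eta^{2\alpha}\mathrm{curv}(\eta)\big)+\delta\alpha^2|\sigma|_\eta^{2\alpha}\im\de\ell\wedge\db\ell .
\]
For small $\delta$ the bracket lies between $\frac12\omega_0$ and $2\omega_0$. Near $D_0=\{z^1=0\}$ the form $\de\ell-dz^1/z^1$ is smooth. Hence $\omega^*$ is conical with angle $2\pi\alpha$, and $\omega^*\geq\frac12\omega_0$. It is clearly invariant.

We now prove the distance estimate. A \emph{radial segment} is a piece of a ray from the origin in a fiber of $\mathcal O(-k)$, and is allowed to end on $D_\infty$. For $r\in\mathbb R$ set
\[
N_r=\{x\in X^*:\rho(x)\leq r\}.
\]
Diameters of subsets are measured with the distance of $X^*$.

\begin{lem}\label{dist}
Let $\omega$ be an invariant K\"ahler metric on $X^*$ whose potential satisfies $v'\leq b$ and $v'v''\leq Ke^{-\alpha|\rho|}$. There is a constant $C=C(K,\alpha,b,k)$ such that
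\begin{enumerate}[(i)]
\item a radial segment from $\rho=r$ to $\rho=s$, where $r<s\leq\infty$, has length at most $C(v'(s)-v'(r))^{1/6}$;
\item $\diam(N_r,\omega)\leq Cv'(r)^{1/6}$ for every $r$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{split} and H\"older's inequality,
\[
\int_r^s\sqrt{v''}\,d\rho
\leq\Big(\int_r^s(v'v'')^{1/4}d\rho\Big)^{2/3}\Big(\int_r^s\frac{v''}{\sqrt{v'}}\,d\rho\Big)^{1/3}
\leq C\Big(\sqrt{v'(s)}-\sqrt{v'(r)}\Big)^{1/3}.
\]
Since $\sqrt y-\sqrt x\leq\sqrt{y-x}$ for $0\leq x\leq y$, this proves (i).

For (ii), the mean value theorem gives $s\in(r-1,r)$ with $v''(s)=v'(r)-v'(r-1)\leq v'(r)$. Along $\{\rho=s\}$ we then have $\omega\leq v'(r)(kp^*\ofs+\zeta)$. The level sets of $\rho$ are copies of $S^3/\mathbb Z_k$, and for the metric $kp^*\ofs+\zeta$ they are all isometric, by dilation of the fibers. So $\{\rho=s\}$ has diameter at most $Cv'(r)^{1/2}\leq Cb^{1/3}v'(r)^{1/6}$. By (i), every point of $N_r$ is within $Cv'(r)^{1/6}$ of this level set.
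\end{proof}

\section{Existence and regularity of the flow}

We use the following two results. The first makes no assertion that is uniform as $t\to T^-$, and the second is purely local.

\begin{thm}[Shen {\cite[Theorem 1.1 and Section 2]{Shen}}]\label{exist}
The flow \eqref{flow} from $\omega^*$ has a unique maximal solution which is smooth on $X^*\times[0,T)$ and uniformly equivalent to $\omega^*$ on $[0,T']$ for each $T'<T$. The time $T$ is the supremum of those $t$ for which $[\omega_0]-2\pi t(c_1(X)-(1-\alpha)[D_0])$ is a K\"ahler class.
\end{thm}

\begin{thm}[Sherman-Weinkove {\cite[Corollary 1.2]{ShW}}]\label{reg}
Suppose that K\"ahler metrics $\omega(t)$, $0\leq t\leq S$, on a closed coordinate ball satisfy $\de_t\omega=-\Ric(\omega)$ and $A^{-1}\omega_{\mathrm{eucl}}\leq\omega(t)\leq A\omega_{\mathrm{eucl}}$. Then the $C^m$ norm of $\omega(S)$ on the ball of half the radius is bounded in terms of $m$, $A$, $S$ and the radius.
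\end{thm}

By uniqueness, $\omega(t)$ is invariant. Since $c_1(X)=(1+\frac2k)[D_\infty]+(1-\frac2k)[D_0]$, the class in Theorem \ref{exist} is $2\pi(b_t[D_\infty]-a_t[D_0])$, where for any real $t$ we put
\[
a_t=a-\Big(\frac2k-\alpha\Big)t,\qquad b_t=b-\Big(1+\frac2k\Big)t.
\]
It is K\"ahler exactly when $0<a_t<b_t$. The difference $b_t-a_t$ vanishes at $t=\frac{b-a}{1+\alpha}$, and at that time $ka_t=\lambda=\frac{kb}{1+\alpha}(\alpha-\alpha_*)$. This gives the values of $T$ in Theorem \ref{main}. It also shows that $a_T=0<b_T$ in case (i), and that $ka_T=kb_T=\lambda$ in the other cases, with $\lambda>0$ in (ii) and $\lambda=0$ in (iii).

\section{The volume form along the flow with Calabi symmetry}

From now on $C$ and $c$ are positive constants independent of $t$. By \eqref{ric}, the additive constants in the potentials $v(t,\rho)$ of $\omega(t)$ can be chosen so that
\[
\dot v=\log(v'v'')-\frac2k\rho,\qquad v(0)=v_0+\delta|\sigma|^{2\alpha}_\eta .
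\]
Write $\Box=\de_t-\Delta_{\omega(t)}$. Differentiating this equation in time, and using $\Delta v=2$, we get
\begin{equation}\label{heat}
\Box\dot v=0,\qquad\Box v=\dot v-2.
\end{equation}
Define
\[
\psi=\Big(\alpha-\frac2k\Big)\rho-(1+\alpha)\log(1+e^\rho),\qquad
f=\dot v-\psi=\log\frac{v'v''(1+e^\rho)^{1+\alpha}}{e^{\alpha\rho}}.
\]
Up to smooth positive factors on $X$, the functions $v_0'v_0''$ and $|\sigma|_\eta^2$ equal $e^\rho(1+e^\rho)^{-2}$ and $e^\rho(1+e^\rho)^{-1}$. So $e^f$ equals $|\sigma|_\eta^{2(1-\alpha)}\omega(t)^2/\omega_0^2$ up to a fixed such factor. By Theorem \ref{exist}, $f$ is smooth on $X^*\times[0,T)$, including along $D_\infty$, and is bounded on $X^*\times[0,T']$ for each $T'<T$. Integrating in time,
\begin{equation}\label{integ}
v(t)=v(0)+t\psi+\int_0^tf\,ds.
\end{equation}
Hence $v(t)=a_t\rho+O(1)$ as $\rho\to-\infty$ and $v(t)=b_t\rho+O(1)$ as $\rho\to\infty$. By convexity, $v'(t,\cdot)$ increases from $a_t$ to $b_t\leq b$.

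\begin{lem}\label{upper}
We have $f\leq C$ on $X^*\times[0,T)$. In particular $v'v''\leq Ce^{-\alpha|\rho|}$, and Lemma \ref{dist} applies to $\omega(t)$ with a constant independent of $t$.
\end{lem}

\begin{proof}
Since $\psi''<0$ and $\psi'<\alpha-\frac2k$, equations \eqref{heat} and \eqref{ric} give
\[
\Box f=\Delta\psi\leq\frac{\alpha-2/k}{v'}\leq\frac1a.
\]
The last step is trivial if $\alpha\leq\frac2k$, and otherwise it follows from $v'>a_t\geq a$. By continuity $\Box f\leq\frac1a$ also holds on $D_\infty$.

Fix $T'<T$. On $X^*\times[0,T']$ the function $\Delta\ell=-\mathrm{tr}_{\omega(t)}\mathrm{curv}(\eta)$ is bounded, so for all small $\epsilon>0$,
\[
H=f+\epsilon\ell-\frac{2t}a
\]
satisfies $\Box H<0$ there. As $H\to-\infty$ uniformly at $D_0$, it attains a maximum, necessarily at $t=0$. Letting $\epsilon\to0$ gives $f\leq\sup f(0)+2T/a$, which does not depend on $T'$.
\end{proof}

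\section{The contracting case}

In this section $\alpha<\alpha_*$, so that $a_T=0<b_T$.

\begin{lem}\label{smooth}
As $t\to T^-$, $\omega(t)$ converges in $C^\infty_{\mathrm{loc}}(X^*)$ to an invariant K\"ahler metric $\omega_T$.
\end{lem}

\begin{proof}
Let $\tau$ be the time at which $b_\tau=0$. Then $\tau>T$, and so $a_\tau<0$. The function $q=v(0)+\tau\psi$ has asymptotic slopes $a_\tau$ and $b_\tau$. It therefore tends to $+\infty$ at $D_0$, and by Calabi's criterion it extends smoothly over $D_\infty$. By \eqref{heat} and \eqref{integ},
\[
Q=(\tau-t)\dot v+v+2t=(\tau-t)f+\int_0^tf\,ds+2t+q
\]
is a smooth solution of $\Box Q=0$ on $X^*\times[0,T)$. It tends to $+\infty$ at $D_0$, uniformly on each $[0,T']$. The minimum principle gives $Q\geq\min Q(0)$. Since $f\leq C$ and $\tau-t\geq\tau-T>0$, it follows that $f$ is bounded on each compact subset of $X^*$, uniformly in $t$.

Fix $r$, and let constants depend on $r$. We have shown that
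\[
cv_0''\leq v'v''\leq Cv_0''\qquad\text{for }\rho\geq r-1.
\]
As $v'\leq b$, the first inequality gives $v''\geq cv_0''$ there. For $\rho\geq r$ we deduce $v'\geq\int_{r-1}^rv''d\rho\geq c$, and then the second inequality gives $v''\leq Cv_0''$. By \eqref{ansatz}, $c\omega_0\leq\omega(t)\leq C\omega_0$ on $\{\rho\geq r\}$.

Apply Theorem \ref{reg} on the time intervals $[t-T/2,t]$. For $t\geq T/2$ it bounds all derivatives of $\omega(t)$, and hence of $\de_t\omega=-\Ric(\omega)$, on compact subsets of $X^*$. Integration in time proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Integrating $((v')^2)'\leq Ce^{\alpha\rho}$ from $-\infty$ gives
\begin{equation}\label{slope}
v'(t,r)\leq a_t+Ce^{\alpha r/2}.
\end{equation}
This bound and the hypotheses of Lemma \ref{dist} pass to the limit $t=T$. Note also that $\omega(t)\wedge\omega_0=k(v'v_0')'\,p^*\ofs\wedge\zeta$, whose integral over $N_r$ is at most $Cv'(t,r)$. So for all $r$ and all $t\in[0,T]$,
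\begin{equation}\label{small}
\int_{N_r}\omega(t)\wedge\omega_0\leq C\big(a_t+e^{\alpha r/2}\big),\qquad
\diam(N_r,\omega(t))\leq C\big(a_t+e^{\alpha r/2}\big)^{1/6},
\end{equation}
where $\omega(T)=\omega_T$ and $C$ is independent of $r$. The first bound and Lemma \ref{smooth} show that $\omega(t)\to\omega_T$ in $L^1(X)$. Thus the convergence holds as currents, and $\omega_T$ is closed and non-negative. The second bound gives $\diam(D_0,\omega(t))\leq Ca_t^{1/6}\to0$, since $D_0$ lies in the closure of every $N_r$.

Next we identify $\ov X$. The closures of the $N_r$ in $\ov X$ are nested, and by \eqref{small} their diameters tend to zero as $r\to-\infty$. They therefore meet in a single point $x_0$. Each point of $X^*$ has positive distance from some $N_r$, so $x_0\notin X^*$. Extend the identity of $X^*$ to its one-point compactification by sending the added point to $x_0$. This is a continuous injection $\PP^2/\mathbb Z_k\to\ov X$ with compact domain and dense image, hence a homeomorphism.

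Finally, let $d_t$ be the distance of $(X^*,\omega(t))$ for $t\leq T$. Given $\epsilon>0$, choose $r$ and then $t_0<T$ so that for all $s,t\in[t_0,T]$,
\[
\diam(N_r,\omega(s))\leq\epsilon,\qquad\omega(s)\leq(1+\epsilon)^2\omega(t)\quad\text{on }\{\rho\geq r\}.
\]
Take any path in $X^*$. If it meets $N_r$, its first and last points in $N_r$ are at $d_s$-distance at most $\epsilon$. The parts before the first and after the last lie in $\{\rho\geq r\}$, as does the whole path if it misses $N_r$. Therefore
\[
d_s\leq(1+\epsilon)d_t+\epsilon\qquad\text{for all }s,t\in[t_0,T].
\]
Use this once with $s=T$ and once with $t=T$. Since $d_T$ is bounded, we find that $d_t\to d_T$ uniformly on $X^*\times X^*$. As $X^*$ is dense in both $(X,\omega(t))$ and $(\ov X,d)$, the Gromov-Hausdorff convergence follows.
\end{proof}

\section{The collapsing cases}

\begin{proof}[Proof of Theorem \ref{main}(ii) and (iii)]
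Here $b_t-a_t=(1+\alpha)(T-t)$. The volume is a fixed multiple of $\int v'v''d\rho=\frac12(b_t^2-a_t^2)$, which tends to zero.

By \eqref{ansatz}, $\omega(t)\geq ka_t\,p^*\ofs$ on $X^*$, and the restriction of $\omega(t)$ to the section $D_\infty$ is $kb_t\,p^*\ofs$. By Lemmas \ref{upper} and \ref{dist}(i), each point of $X^*$ is joined to $D_\infty$ within its fiber by a segment of length at most $C(b_t-a_t)^{1/6}$. Hence for all $x,y\in X^*$,
\[
\sqrt{ka_t}\;d_{\ofs}(p(x),p(y))\leq d_{\omega(t)}(x,y)\leq\sqrt{kb_t}\;d_{\ofs}(p(x),p(y))+C(T-t)^{1/6}.
\]
Both $ka_t$ and $kb_t$ tend to $\lambda$, the set $X^*$ is dense, and $p$ maps it onto $\PP^1$. So $(X,\omega(t))$ converges in the Gromov-Hausdorff sense to $(\PP^1,\lambda\ofs)$ when $\lambda>0$, and to a point when $\lambda=0$.
\end{proof}

\end{document}
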